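# Ground-state solitons in discretized spin-orbit-coupled Bose-Einstein condensates: exact miscibility and stability results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the structure of the ground states of two discrete models of an attractive spin-orbit-coupled (SOC) condensate in a deep optical lattice. No small parameter is assumed. If the SOC acts inside each species, every ground state is an on-site miscible complex. If it acts between the species, and equal self-attractions are not weaker than the cross-attraction, every ground state is an orbitally stable on-site *immiscible* complex, at any hopping, SOC strength, nonzero Zeeman splitting and norm. The two models thus behave in opposite ways, and stable immiscible modes are not confined to the narrow region suggested by numerical work. The condition on the interactions is sharp. In the limit of infinitely heavy atoms, the immiscibility-miscibility transition is shown to have a single threshold, whose small-norm value is found exactly.

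*Keywords*: spin-orbit coupling, two-component BEC, miscibility-immiscibility transition, discrete solitons, orbital stability

## 1. Introduction

Raman dressing makes it possible to impose a controllable spin-orbit coupling (SOC) on a binary Bose-Einstein condensate (BEC) [1]. Combined with attractive collisions, it supports bright solitons with a nontrivial spin structure [2]. In a deep optical lattice, such a condensate obeys a pair of discrete Gross-Pitaevskii equations.

Two systems of this kind were introduced by Beličev et al. [3]. The SOC acts inside each component in one of them (intra-SOC), and between the components in the other (inter-SOC). Their numerical study revealed miscible and immiscible complexes (MCs and IMCs). Stable IMCs were found only in a narrow parameter region, and had a higher energy than the MCs with which they were compared. It was concluded that the two systems behave alike, with all couplings favoring miscibility.

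Broad solitons of the inter-SOC lattice were studied in [4]. Changes between on-site, inter-site and asymmetric modes were reported for it in [5], and its ground states under a modulated Zeeman field were computed in [6]. These results refer to selected parameter values. A rigorous theory of ground states is available for the scalar lattice [7, 8] and for trapped continuous SOC condensates [9], but we are not aware of one for the SOC lattices. The obstacle is that the hopping phases cannot be gauged away, so the energy is not lowered by replacing the fields with their moduli.

Our aim is to decide, without perturbation theory or an ansatz, whether the ground state is miscible and whether it is stable. We use the Fourier rearrangement and phase-retrieval method developed for scalar continuous equations in [10, 11]. In a suitable spin basis, it applies to both lattices and pins the soliton to a site. It is combined with a concavity argument of the type familiar from Hartree-Fock theory [12], and with an estimate of the second variation obtained by cutting the lattice at the central site. Uniqueness then follows by continuation of nondegenerate solutions, a strategy used in [13], here carried to the anti-continuum limit [14].

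The model is formulated in Section 2. The results are stated, proved and compared with earlier findings in Section 3. Section 4 contains the conclusions.

## 2. The model

### 2.1. Basic equations

The intra-SOC system of [3] is

$$i\dot\psi^\pm_n=-C(\psi^\pm_{n+1}+\psi^\pm_{n-1})\mp i\kappa(\psi^\pm_{n+1}-\psi^\pm_{n-1})-\Omega\psi^\mp_n-\big(g_\pm|\psi^\pm_n|^2+b|\psi^\mp_n|^2\big)\psi^\pm_n, \tag{1}$$

and the inter-SOC system is

$$i\dot\psi^\pm_n=-C(\psi^\pm_{n+1}+\psi^\pm_{n-1})+i\kappa(\psi^\mp_{n+1}-\psi^\mp_{n-1})\mp\Omega\psi^\pm_n-\big(g_\pm|\psi^\pm_n|^2+b|\psi^\mp_n|^2\big)\psi^\pm_n. \tag{2}$$

Here $n\in\mathbb Z$ and $C\ge0$. In the notation of [3], $g_+=-\gamma_1>0$, $g_-=-\gamma>0$ and $b=-\beta\ge0$.

We take $\kappa>0$ and $\Omega>0$. The sign of $\kappa$ is reversed by $n\to-n$. That of $\Omega$ is reversed by $\psi^-\to-\psi^-$ in (1), and by swapping the components in (2).

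Both systems conserve the norm $P=\|\Psi\|^2$ and the Hamiltonian

$$H=\langle\Psi,L\Psi\rangle-\tfrac12N,\qquad N=\sum_nN_n,\qquad N_n=g_+|\psi_n^+|^4+g_-|\psi_n^-|^4+2b|\psi_n^+|^2|\psi_n^-|^2 .$$

Here $L$ is the linear part of the equations, and $\langle\cdot,\cdot\rangle$ is the real part of the $\ell^2$ scalar product. The right-hand sides are locally Lipschitz in $\ell^2$, so conservation of $P$ makes the solutions global in time.

### 2.2. Stationary solutions

Stationary states $(\psi_n^+,\psi_n^-)=(A_n,B_n)e^{-i\mu t}$ solve

$$(L-\mu)\Psi=F(\Psi),\qquad F_n=\tfrac12\,\partial N_n/\partial\bar\Psi_n. \tag{3}$$

A *ground state* is a minimizer of $H$ at given $P$, and the minimum is denoted $E(P)$.

To treat both systems together, we write $\Psi=(u,v)$, with

$$(u,v)=(A,B)\ \text{ for (1)},\qquad (u,v)=(A-B,\,A+B)/\sqrt2\ \text{ for (2)}.$$

In both cases this gives

$$(L\Psi)_n=-T\Psi_{n+1}-T^\dagger\Psi_{n-1}-\Omega\sigma_x\Psi_n,\qquad T=C+i\kappa\sigma_z,\qquad J\equiv\|T\|=\sqrt{C^2+\kappa^2}.$$

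Let $\rho=|u|^2+|v|^2$ and $s=u\bar v+\bar uv$. Then $c_1\rho_n^2\le N_n\le c_2\rho_n^2$ with constants $c_{1,2}>0$. For system (2), $s=|A|^2-|B|^2$ and

$$4N_n=(g_++g_-+2b)\rho_n^2+2(g_+-g_-)\rho_ns_n+(g_++g_--2b)s_n^2. \tag{4}$$

We consider two cases:

- **Case I:** the intra-SOC system, with arbitrary $g_\pm>0$ and $b\ge0$.
- **Case II:** the inter-SOC system, with $g_+\ge g_-$ and $b^2\le g_+g_-$.

In both, $N_n$ is a polynomial in $u_n,v_n,\bar u_n,\bar v_n$ with *nonnegative coefficients*, and the coefficient $a$ of $|u_n|^4$ is positive.

Case II, and Case I with $g_+=g_-\le b$, will be called *balanced*. In these cases $N_n$ is also a *positive semidefinite quadratic form* in $\rho_n$, $\mathrm{Re}\,u_n\bar v_n$ and $\mathrm{Im}\,u_n\bar v_n$. In Case II this holds because $|A|^2,|B|^2=(\rho\pm s)/2$ and $b^2\le g_+g_-$. In Case I it follows from $N_n=g_+\rho_n^2+2(b-g_+)|u_n\bar v_n|^2$.

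### 2.3. The dispersion relation

With $\hat\Psi(k)=\sum_n\Psi_ne^{-ikn}$, the operator $L$ becomes the real matrix

$$L(k)=-2C\cos k+2\kappa\sin k\,\sigma_z-\Omega\sigma_x .$$

The bottom of its spectrum is

$$e_0=\min_k\Big(-2C\cos k-\sqrt{\Omega^2+4\kappa^2\sin^2k}\Big).$$

For $\mu<e_0$, the matrix $L(k)-\mu$ is positive definite with negative off-diagonal entries. Hence *all entries of $(L(k)-\mu)^{-1}$ are strictly positive*, whether the band has one minimum or two.

## 3. Results and discussion

Following the classification in [3], we call a soliton an *on-site MC* if $|A_n|$ and $|B_n|$ have their strict global maxima at the same site. We call it an *on-site IMC* if $|A_n|$ has its strict global maximum at a site where $B$ vanishes, with the peaks of $|B_n|$ placed symmetrically on both sides.

A soliton $\Psi$ is *orbitally stable* if solutions starting sufficiently close to it in $\ell^2$ stay arbitrarily close to $\{e^{i\varphi}\Psi\}$ at all times. Stability of a set of solitons is defined in the same way.

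**Theorem 1 (shape).** *Ground states exist for all $C\ge0$ and $\kappa,\Omega,P>0$. Up to a lattice shift and a constant phase, they have the following form.*

*(a) In Case I, every ground state is an on-site MC:*
$$A_{-n}=\bar A_n,\quad B_{-n}=\bar B_n,\qquad |A_n|<A_0,\quad |B_n|<B_0\quad(n\ne0).$$
*If $g_+=g_-\le b$, then $B_n=\bar A_n$, so the two densities coincide.*

*(b) In Case II, every ground state is an on-site IMC. Component $A$ is real and even, with $|A_n|<A_0$ for $n\neq0$. Component $B$ is imaginary, odd and not identically zero.*

**Theorem 2 (stability and uniqueness).** *Consider Case I or II, and count ground states up to shifts and phases.*

*(a) The set of ground states is stable for every $P$. For all $P$ outside an at most countable set, there are finitely many ground states, and each is orbitally stable.*

*(b) In the balanced cases, the latter statement holds for every $P$. All ground states belong to one analytic branch $\Psi(\mu)$, which exists for all $\mu<e_0$ and has the shape given in Theorem 1. The ground state is unique, except possibly for a set of $P$ with no accumulation point in $(0,\infty)$. Any member of the branch is orbitally stable if $dP/d\mu<0$, and unstable if $dP/d\mu>0$.*

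**Theorem 3 (transition).** *Consider the inter-SOC system with $g_\pm=1$.*

*(a) For any $b>1$, $C$, $\kappa$ and $P$, all ground states are on-site MCs when $\Omega$ is small enough. The range $b\le1$ in Theorem 1(b) therefore cannot be enlarged.*

*(b) For $C=0$ there is a threshold $b_c(\kappa,\Omega,P)\in[1,\infty)$. If $b<b_c$, every ground state is an on-site IMC with $A_nB_n=0$ at all sites. If $b>b_c$, every ground state has $A_nB_n\ne0$ at all sites. Moreover,*

$$b_c=1+\frac{\Omega^2}{2\kappa^2}+O(P)\qquad(P\to0), \tag{5}$$

$$1+\frac{2\Omega-4\kappa}{P}\le b_c\le1+\frac{2\Omega}{P-4\kappa}\qquad(P>4\kappa). \tag{6}$$

In the proofs, $c$ and $c'$ denote positive constants that may change from line to line.

### 3.1. Existence

This step is a standard compactness argument, cf. [7]. It applies to both systems, for all $g_\pm>0$, $b\ge0$ and $\Omega\ge0$.

**Lemma 1.** *Every minimizing sequence has a subsequence that converges in $\ell^2$, after shifts, to a ground state. Each ground state solves (3) with $\mu<e_0$.*

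*Proof.* Set $\tilde H=H-e_0\|\Psi\|^2$ and $\tilde E=E(P)-e_0P$. Take $\Psi_n=f_ne^{ik_0n}\chi$, where $\chi$ is a unit eigenvector of $L(k_0)$ with eigenvalue $e_0$, and $f_n\propto e^{-|n|/l}$. Then

$$\langle\Psi,(L-e_0)\Psi\rangle\le J\sum_n(f_{n+1}-f_n)^2=O(l^{-2}),\qquad N\ge c/l .$$

Taking $l$ large gives $\tilde E<0$. Since $L\ge e_0$, rescaling the amplitude shows that $\tilde H(\Phi)\ge\lambda^2\tilde E$ whenever $\|\Phi\|^2=\lambda P$ with $0\le\lambda\le1$.

Along a minimizing sequence $\Psi^j$, the quantity $N\le c_2P\max_n\rho_n$ stays away from zero. After shifts, a subsequence thus has a weak limit $\Psi$ of norm $\lambda P>0$. We have

$$\tilde H(\Psi^j)=\tilde H(\Psi)+\tilde H(\Psi^j-\Psi)+o(1),$$

because the quadratic cross terms vanish by weak convergence, and the quartic ones are bounded by $c\sum_n|\Psi_n||\Psi_n^j-\Psi_n|\to0$. Hence $\tilde E\ge[\lambda^2+(1-\lambda)^2]\tilde E$. This forces $\lambda=1$, so the convergence is strong.

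Finally, the Lagrange multiplier satisfies $\mu P=H-N/2<e_0P$. ∎

### 3.2. The shape of the ground states

From here to the end of Section 3.4, Case I or II is assumed. An $\ell^2$ solution of (3) with $\mu<e_0$ satisfies

$$\hat\Psi(k)=(L(k)-\mu)^{-1}\hat F(k). \tag{7}$$

The matrix is analytic in $k$, and $F$ maps $\ell^2$ continuously to $\ell^1$. So $\Psi\in\ell^1$ and $\hat\Psi$ is continuous. Moreover, $\ell^2$ convergence of such solutions implies uniform convergence of their transforms.

We call the solution *positive* if $\hat u(k)>0$ and $\hat v(k)>0$ for all $k$.

**Lemma 2.** *(i) A nonzero solution with $\mu<e_0$ and $\hat u,\hat v\ge0$ is positive. (ii) Every ground state is positive, up to a shift and a constant phase.*

*Proof.* (i) Both components of $\hat F$ are sums of convolutions of nonnegative functions. They do not vanish identically, so by (7) the open set $G=\{k:\hat u(k)>0\}$ is nonempty.

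The term $a|u|^2u$ in $F$ has a positive transform on $G+G-G$. By (7), $\hat u$ and $\hat v$ are both positive there. Thus, if $G$ contains an arc, it contains an arc three times longer. It follows that $G$ is the whole circle, and $\hat v>0$ everywhere too.

(ii) Write $\hat u=|\hat u|e^{i\theta}$ and $\hat v=|\hat v|e^{i\theta'}$. Let $\Psi^\sharp$ have the transforms $|\hat u|,|\hat v|$, so that it has the same norm as $\Psi$.

Each monomial of $N$ is an integral of four Fourier amplitudes over the set $k_1+k_2=k_3+k_4\pmod{2\pi}$, with the uniform probability measure $d\nu$. With $\theta_j=\theta(k_j)$, we obtain

$$H(\Psi)-H(\Psi^\sharp)=2\Omega\!\int\!|\hat u||\hat v|\,[1-\cos(\theta-\theta')]\frac{dk}{2\pi}+\frac a2\!\int\!\prod_{j=1}^4|\hat u(k_j)|\,[1-\cos(\theta_1+\theta_2-\theta_3-\theta_4)]\,d\nu+\dots \tag{8}$$

The omitted terms come from the other monomials. They have the same structure and are nonnegative.

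If $\Psi$ is a ground state, then so is $\Psi^\sharp$, which is positive by (i). Both displayed integrals must vanish, and their integrands are continuous. The first gives $e^{i\theta}=e^{i\theta'}$. The second, at $k_4=0$, shows that $z(k)=e^{i[\theta(k)-\theta(0)]}$ obeys $z(k_1)z(k_2)=z(k_1+k_2)$.

A continuous $2\pi$-periodic function with this property is $e^{-imk}$ with an integer $m$. Hence $\Psi_n=e^{i\theta(0)}\Psi^\sharp_{n-m}$. ∎

*Proof of Theorem 1.* A sequence $f$ with a continuous positive transform obeys $f_{-n}=\bar f_n$ and $|f_n|<f_0$ for $n\ne0$. This applies to $A$ and $B$ in Case I, and to $A=(u+v)/\sqrt2$ in Case II.

It remains to show that $v=\bar u$ in the balanced cases. The antiunitary map $\Theta(u,v)=(\bar v,\bar u)$ preserves each of the Hermitian forms

$$q(\Psi)=\langle\Psi,L\Psi\rangle,\quad\rho_n,\quad\mathrm{Re}\,u_n\bar v_n,\quad\mathrm{Im}\,u_n\bar v_n .$$

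If $X$ and $Y$ are fixed by $\Theta$, then $q(X+iY)=q(X-iY)$, and therefore

$$q(X+iY)=q(X)+q(Y). \tag{9}$$

Split a positive ground state as $\Psi=X+iY$, with $X=(\Psi+\Theta\Psi)/2\neq0$ and $Y=(\Psi-\Theta\Psi)/(2i)$. Suppose that $Y\neq0$. Put $p=\|X\|^2/P$, and let $X'$, $Y'$ be $X$, $Y$ rescaled to norm $P$. In the balanced cases $H$ is a concave function of the forms $q$, so (9) yields

$$E(P)=H(\Psi)\ge pH(X')+(1-p)H(Y').$$

Thus $Y'$ is a ground state. By Lemma 2, $\hat Y(0)$ must then be a nonzero multiple of a vector with two positive entries. However,

$$\hat Y(0)=\frac{\hat u(0)-\hat v(0)}{2i}\,(1,-1).$$

This contradiction shows that $Y=0$, that is, $v=\bar u$.

In Case I this means $B=\bar A$. In Case II it gives $A=\sqrt2\,\mathrm{Re}\,u$ and $B=-i\sqrt2\,\mathrm{Im}\,u$, which are even and odd, respectively. If $B$ vanished identically, Eq. (2) would give $A_{n+1}=A_{n-1}$, hence $A=0$. ∎

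Only the trial function in Lemma 1 relied on the lattice being one-dimensional. With ordinary hopping added in transverse directions, the same proof gives Theorem 1 on $\mathbb Z^d$, with arcs replaced by boxes, whenever $E(P)<e_0P$. A single-site trial state shows that this inequality holds for all large $P$.

### 3.3. The second variation

Let $\Psi$ be any positive solution, not necessarily a ground state. Let $Q(h)$ be the coefficient of $t^2$ in $S(\Psi+th)$, where $S=H-\mu\|\cdot\|^2$. By (3), $Q(\Psi)=-2N<0$.

The reflection $(Rh)_n=\bar h_{-n}$ preserves $S$ and fixes $\Psi$. Hence $Q$ is block diagonal with respect to the spaces $\mathcal H_\pm=\{h:Rh=\pm h\}$, which consist of sequences with real and imaginary transforms, respectively.

**Lemma 3.** *(i) On $\mathcal H_-$, $Q(h)\ge c\,\mathrm{dist}(h,\mathbb R\,i\Psi)^2$.*

*(ii) $Q(h)\ge c\|h\|^2$ for every $h$ with $h_0=0$.*

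*(iii) Positive solutions form a compact set when $(C,\kappa,\mu)$ ranges over a compact set on which $\mu<e_0$.*

*Proof.* (i) Write $\hat h=(i\theta\hat u,\,i\theta'\hat v)$ with real $\theta,\theta'$. By density we may take these functions bounded.

The curve with transforms $(e^{it\theta}\hat u,\,e^{it\theta'}\hat v)$ has constant norm and tangent $h$. Since $\Psi$ is a critical point of $S$, the energy along it changes by $t^2Q(h)+o(t^2)$. The functions $\hat u,\hat v$ are bounded below by a positive constant, so (8) gives

$$Q(h)\ge c\int(\theta-\theta')^2dk+c\int(\theta_1+\theta_2-\theta_3-\theta_4)^2d\nu .$$

Under $\nu$, the $k_j$ are uniformly distributed and pairwise independent. The last integral is therefore four times the variance of $\theta$. So $Q$ controls the $L^2$ distance of $\theta$ and $\theta'$ from a common constant, which proves (i).

(ii) The form $Q$ couples only nearest neighbors. When $h_0=0$, the two half-lines contribute separately, and by reflection we may assume that $h$ is supported on $n\ge1$.

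Then $\tilde h=h-Rh$ lies in $\mathcal H_-$, with $Q(\tilde h)=2Q(h)$ and $\|\tilde h\|^2=2\|h\|^2$. Since $\tilde h_0=0$, we have $\langle\tilde h,i\Psi\rangle^2\le(P-\rho_0)\|\tilde h\|^2$. Thus $\mathrm{dist}(\tilde h,\mathbb R\,i\Psi)^2\ge(\rho_0/P)\|\tilde h\|^2$, and (i) applies.

(iii) Positivity gives $\rho_n\le\rho_0$. The inequality $(e_0-\mu)P\le N\le c_2\rho_0P$ and Eq. (3) at $n=0$ then yield

$$(e_0-\mu)/c_2\le\rho_0\le(2J+\Omega+|\mu|)/c_1. \tag{10}$$

To control the tails, fix $m\ge1$. Let $h_n=\Psi_n$ for $n\ge m$ and $h_n=0$ otherwise. Multiplying (3) by $h$ gives

$$\langle h,(L-\mu)h\rangle=\sum_{n\ge m}N_n+I,\qquad I=\mathrm{Re}\,\Psi_m^\dagger T^\dagger\Psi_{m-1}\le\frac J2(\rho_{m-1}+\rho_m).$$

By (ii),

$$0\le Q(h)=\langle h,(L-\mu)h\rangle-3\sum_{n\ge m}N_n=I-2\sum_{n\ge m}N_n .$$

Hence $\langle h,(L-\mu)h\rangle\le3I/2$. For $P_m=\sum_{n\ge m}\rho_n$ this implies

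$$P_m\le K(\rho_{m-1}+\rho_m)=K(P_{m-1}-P_{m+1}),\qquad K=\frac{3J}{4(e_0-\mu)}. \tag{11}$$

Therefore $P_1\le2K\rho_0$ and $P_{m+1}\le\frac K{1+K}P_{m-1}$. Together with (10) and $\rho_{-n}=\rho_n$, this is a uniform exponential bound, which gives precompactness. Any limit is nonzero by (10), and positive by Lemma 2(i). ∎

Lemmas 2 and 3 do not require $\kappa\ne0$. We will also use the following consequence of Lemma 3(ii).

**Corollary.** *Let $Z\subset\mathcal H_+$ be a closed subspace containing $\Psi$, in which $h_0$ is always a real multiple of $\Psi_0$. Then the operator of $Q|_Z$ is invertible and has exactly one negative eigenvalue.*

Indeed, $Q\ge c\|\cdot\|^2$ on a subspace of codimension one in $Z$. By the min-max principle, the spectrum below $c$ consists of at most one simple eigenvalue. Since $Q(\Psi)<0$, this eigenvalue exists and is negative.

### 3.4. Uniqueness and stability

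We now prove Theorem 2 in five steps.

*Step 1: stability of the set.* This is the argument of Cazenave and Lions [15]. Suppose that solutions with initial data approaching the set of ground states reach a fixed distance from it at times $t_j$. By the conservation laws, their values at $t_j$, rescaled to norm $P$, form a minimizing sequence. This contradicts Lemma 1.

If there are finitely many ground states up to shifts and phases, the set is a union of circles $\{e^{i\varphi}\Psi\}$ whose mutual distances are bounded below. A continuous trajectory staying near the set cannot pass from one circle to another. Each ground state is then orbitally stable.

*Step 2: ordering of the chemical potentials.* Let $\sqrt P\,\Phi$ and $\sqrt{P'}\,\Phi'$ be ground states with $P<P'$. The unit vector $\Phi$ minimizes $\langle\Phi,L\Phi\rangle-PN(\Phi)/2$, with minimum $E(P)/P$, and similarly for $\Phi'$.

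Testing each problem with the other minimizer gives $N(\Phi)\le N(\Phi')$ and $E(P')/P'<E(P)/P$. Since $\mu=E(P)/P-PN(\Phi)/2$, we get $\mu'<\mu$.

Let $\mathcal I(P)$ be the interval spanned by the chemical potentials of the ground states of norm $P$. These intervals are disjoint and ordered, so all but countably many are single points. For $P$ in a compact subset of $(0,\infty)$, they stay in a compact subset of $(-\infty,e_0)$.

*Step 3: finitely many positive solutions at fixed $\mu$.* For a positive solution $\Psi$, let $Z=\{h\in\mathcal H_+:h_0\parallel\Psi_0\}$. Let $e\in\mathcal H_+$ be a unit vector supported at $n=0$ and orthogonal to $\Psi_0$. Nearby elements of $\mathcal H_+$ have the form $\Psi+z+te$ with $z\in Z$.

By the Corollary and the implicit function theorem, the $Z$-component of (3) determines $z$ as an analytic function of $t$. One scalar analytic equation for $t$ remains. So either $\Psi$ is isolated, or all small $t$ give positive solutions. In the second case, the ratio $v_0/u_0$ takes both larger and smaller values along this arc.

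The non-isolated positive solutions form a compact set by Lemma 3(iii). If it were nonempty, $v_0/u_0$ would attain a maximum on it, which has just been excluded. Hence all positive solutions are isolated, and their number is finite. Steps 1–3 prove part (a).

*Step 4: the branch in the balanced cases.* The space $Z=\{h\in\mathcal H_+:\Theta h=h\}$ is preserved by $L$ and $F$, and its elements have $h_0\parallel(1,1)$. By the Corollary, every positive solution in $Z$ continues uniquely and analytically in $(C,\kappa,\mu)$, and it stays positive. Together with Lemma 3(iii), this shows that the number of such solutions is locally constant.

Fix $\mu<e_0$, and replace $(C,\kappa)$ by $(\tau C,\tau\kappa)$, with $\tau$ decreasing from 1 to 0. The band edge $e_0$ does not decrease, so $\mu$ stays below it. At $\tau=0$ we have $K=0$ in (11), and the solution occupies a single site. Its amplitude $u_0=v_0>0$ obeys $(-\Omega-\mu)u_0=cu_0^3$, which has exactly one positive root.

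Thus $Z$ contains exactly one positive solution $\Psi(\mu)$ for each $\mu<e_0$. By Section 3.2, it has the shape stated in Theorem 1, and every ground state is of this form.

The function $P(\mu)=\|\Psi(\mu)\|^2$ is analytic, and it is nonconstant by (10). It takes a given value only finitely often in the corresponding bounded interval $\mathcal I(P)$. By Step 1, every ground state is orbitally stable.

If two distinct ground states have the same norm, Rolle's theorem gives a zero of $dP/d\mu$ inside $\mathcal I(P)$. Such zeros are isolated, so by Step 2 these norms cannot accumulate in $(0,\infty)$.

*Step 5: the slope criterion.* The full space splits into three $Q$-orthogonal blocks: $\mathcal H_-$, the space $Z$ of Step 4, and $\{h\in\mathcal H_+:\Theta h=-h\}$. The first two are described by Lemma 3(i) and the Corollary.

In the third block, $h=iY$ with $Y\in\mathcal H_-$ and $\Theta Y=Y$. In particular, $Y\perp i\Psi$. By (9), $q(\Psi+itY)=q(\Psi)+t^2q(Y)$, while $q(\Psi+tY)$ contains in addition a term linear in $t$. Since $N_n$ is a positive semidefinite form in the $q$'s, this extra term can only lower the $t^2$ coefficient of $S$. Hence

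$$Q(iY)\ge Q(Y)\ge c\|Y\|^2 .$$

The Hessian of $S$ therefore has one simple negative eigenvalue and the kernel $\mathbb R\,i\Psi$, and the rest of its spectrum is positive and bounded away from zero. Under these conditions, the theorem of Grillakis, Shatah and Strauss [16] gives orbital stability if $d^2S(\Psi(\mu))/d\mu^2>0$, and instability if this derivative is negative. The derivative equals $-dP/d\mu$, which completes the proof. ∎

### 3.5. The immiscibility-miscibility transition

*Proof of Theorem 3(a).* First let $\Omega=0$, and put $r_n=\sqrt{\rho_n}$. By (4),

$$H\ge\Big[-2J\sum_nr_nr_{n+1}-\frac{1+b}4\sum_nr_n^4\Big]+\frac{b-1}4\sum_ns_n^2 .$$

For any $r$, the choice $u_n=r_ne^{-in\arg(C+i\kappa)}$, $v=0$ makes $H$ equal to the bracket. For $b>1$, each ground state thus has $s\equiv0$, that is, $|A_n|=|B_n|=r_n/\sqrt2$, and $r$ minimizes the bracket. The proof of Lemma 2, with $v$ omitted, shows that such an $r$ has a strict global maximum at one site.

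The Zeeman energy is at most $\Omega P$ in magnitude. Ground states with $\Omega\to0$ therefore form a minimizing sequence for the problem with $\Omega=0$. By Lemma 1, any such sequence has a subsequence converging, after shifts, to one of the states just described. A strict global maximum persists under small $\ell^2$ perturbations, which proves the claim. ∎

*Proof of Theorem 3(b).* At $C=0$, set $(A_n,B_n)=i^n(x_n,y_n)$ for even $n$, and $(A_n,B_n)=i^n(y_n,x_n)$ for odd $n$. Then

$$H=H_+(x)+H_-(y)-b\sum_n|x_n|^2|y_n|^2,$$

$$H_\pm(x)=-2\kappa\,\mathrm{Re}\sum_n\bar x_nx_{n+1}\mp\Omega\sum_n(-1)^n|x_n|^2-\tfrac12M(x),\qquad M(x)=\sum_n|x_n|^4 .$$

*The threshold.* The moduli of a ground state again form a ground state. The stationary equations then show that each of $x$ and $y$ vanishes either everywhere or nowhere. A ground state is accordingly *separated* ($A_nB_n\equiv0$) or *mixed* ($A_nB_n\ne0$ for all $n$).

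Let $E_s$ be the infimum of $H_+$ at norm $P$. It does not depend on $b$, and a shift by one site shows that it is also the infimum of $H_-$. For $b\le1$, Theorem 1(b) gives $B_0=0$. The ground states are then separated, so $E=E_s$ and this infimum is attained.

The energy $E\le E_s$ is nonincreasing in $b$. Define $b_c=\sup\{b:E=E_s\}\ge1$. For $b>b_c$ we have $E<E_s$, so all ground states are mixed. For $b<b_c$, a mixed ground state would give $E<E_s$ at a slightly larger $b$, which is impossible. The ground states for $b<b_c$ are thus those at $b=0$, and these are on-site IMCs.

*Two estimates for $b_c$.* Write $x=\sqrt p\,U$ and $y=\sqrt{1-p}\,V$, where $U,V\ge0$ have norm $P$. Put

$$d_+=H_+(U)-E_s\ge0,\qquad d_-=H_-(V)-E_s\ge0,\qquad W=\sum_nU_n^2V_n^2,\qquad \bar M=\tfrac12[M(U)+M(V)].$$

Direct substitution gives

$$H-E_s=p\,d_++(1-p)\,d_-+p(1-p)(\bar M-bW).$$

If $b>b_c$, the right-hand side is negative for some $U$, $V$ and $p\in(0,1)$. For this pair,

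$$bW>\bar M+d_++d_-. \tag{12}$$

Conversely, let $U$ minimize $H_+$, and let $p\to1$. For any $V$ with $W>0$ we obtain

$$b_c\le(\bar M+d_-)/W. \tag{13}$$

*Bounds (6).* A single-site state gives $E_s\le-\Omega P-P^2/2$. The minimizer $U$ of $H_+$ therefore has $M(U)\ge P^2-4\kappa P$. Taking $V=U$ in (13) gives $b_c\le1+2\Omega P/M(U)$. This shows that $b_c$ is always finite, and yields the upper bound.

For the lower bound, use $\sum_n|U_n^2-V_n^2|=2P-2\sum_n\min(U_n^2,V_n^2)$ and $W\le P\sum_n\min(U_n^2,V_n^2)$. Then (12) gives

$$bW>P^2-4\kappa P+2\Omega W/P .$$

Since $W\le P^2$, the lower bound follows for $P>4\kappa$.

*The limit (5).* Choose $\xi,\zeta>0$ with $\xi^2+\zeta^2=1$ and $\xi/\zeta-\zeta/\xi=\Omega/\kappa$. These are the even- and odd-site amplitudes of the linear band-edge mode of $H_+$. They satisfy

$$b_*\equiv\frac{\xi^4+\zeta^4}{2\xi^2\zeta^2}=1+\frac{\Omega^2}{2\kappa^2}.$$

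Write $(U_n,V_n)=(\xi f_n,\zeta\tilde f_n)$ for even $n$, and $(U_n,V_n)=(\zeta f_n,\xi\tilde f_n)$ for odd $n$. With $D(f)=\sum_n(f_{n+1}-f_n)^2$, we have the exact identities

$$H_+(U)=e_0P+\kappa\xi\zeta D(f)-\tfrac12M(U),\qquad H_-(V)=e_0P+\kappa\xi\zeta D(\tilde f)-\tfrac12M(V),$$

$$W=\xi^2\zeta^2\sum_nf_n^2\tilde f_n^2\le\tfrac12\xi^2\zeta^2[M(f)+M(\tilde f)].$$

For small $P$, an exponential trial function whose width is a large multiple of $1/P$ gives $E_s\le e_0P-cP^3$.

Both $\max_nf_n^2$ and $|\sum_n(-1)^nf_n^2|$ are bounded by $\sum_n|f_{n+1}^2-f_n^2|\le2\|f\|D^{1/2}$. Similarly, $|\sum_n(-1)^nf_n^4|\le cD^{1/2}\|f\|\max_nf_n^2$. Since $\|f\|^2\le cP$, it follows that

$$M(f)\le cP^{3/2}D^{1/2},\qquad\Big|\sum_n(-1)^nf_n^2\Big|\le c(PD)^{1/2},\qquad M(U)=\tfrac12(\xi^4+\zeta^4)M(f)+O(PD). \tag{14}$$

The same relations hold for $\tilde f$ and $V$.

Suppose that $b_c<b\le b_*$. Inequality (12) implies

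$$bW>\kappa\xi\zeta[D(f)+D(\tilde f)]+2cP^3 .$$

By (14), $D(f)+D(\tilde f)=O(P^3)$, while $W\ge c'P^3$. Then (14) also gives $\bar M\ge b_*W-O(P^4)$, and (12) yields $b\ge b_*-O(P)$. Hence $b_c\ge b_*-O(P)$.

For the opposite inequality, let $U$ minimize $H_+$. Then $\kappa\xi\zeta D(f)+cP^3\le M(U)/2$, so $D(f)=O(P^3)$ and $M(f)$ is of exact order $P^3$. Take $\tilde f=\lambda f$, with $\lambda$ fixed by $\|V\|^2=P$. By (14),

$$\lambda=1+O(P),\qquad d_-=O(P^4),\qquad\bar M=b_*W+O(P^4).$$

Inequality (13) now gives $b_c\le b_*+O(P)$. ∎

### 3.6. Comparison with earlier findings

For the intra-SOC system, Theorem 1(a) extends the numerical identification of the ground state as an on-site MC [3] to all attractive interactions, hoppings and norms. Every inter-site or immiscible state has a strictly higher energy. At the central site, the components are in phase for $\Omega>0$ and in counter-phase for $\Omega<0$.

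For the inter-SOC system the conclusion is the opposite. The parameters $\gamma=\gamma_1=\beta=-1$ of Fig. 6(a) in [3] belong to Case II. An orbitally stable IMC thus exists at every point of that $(|\Omega|,C)$ plane with $\Omega\neq0$, for every norm, and no MC has an energy as low. The stability boundary drawn there can refer only to a particular IMC branch.

The changes of symmetry reported in [5] were found with the cross-attraction stronger than the self-attraction. Theorem 1(b) shows that this is necessary: for $g_+=g_-\ge b$, no such change occurs in the ground state of the infinite lattice.

Finally, Eq. (5) quantifies the effect of the SOC on the transition. At small norm, a stronger SOC lowers the threshold, but never below $b=1$. This is a lattice counterpart, for attractive solitons, of the competition between stripe and plane-wave phases in the uniform gas [17]. For $\kappa\to0$ at fixed norm, the bounds (6) merge at $b_c=1+2\Omega/P$.

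## 4. Conclusions

The miscibility of the ground state of a discretized SOC condensate depends on the way in which the SOC acts. The intra-SOC system always selects an on-site miscible complex. The inter-SOC system with equal, dominant self-attractions always selects an on-site immiscible one, which is orbitally stable and is unique for all norms outside a discrete set. For stronger cross-attraction this ground state can give way to a mixed one. For infinitely heavy atoms the change occurs at a single threshold, which obeys Eqs. (5) and (6).

Several questions remain open. We have not proved that $P(\mu)$ is monotonic, which would remove the exceptional norms in Theorem 2(b). The inter-SOC system with $g_+<g_-$ is not covered, and its transition line for $C>0$ and $b^2>g_+g_-$ has not been located. Excited complexes and mini-gap solitons are also beyond the present method.
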